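\documentclass[10pt]{article}
\usepackage[hmargin=25mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{exmp}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LLf}{\widehat{\mathcal{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
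\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cten}{\,\widehat{\otimes}^{!}\,}

\title{Equivariant localization for derived loop spaces\\ by polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chen's equivariant localization theorem, which compares the derived loop space of a smooth quotient stack $X/G$ with that of the fixed point stack of a semisimple element $z$. We prove the strong form, valid over a Zariski neighborhood of $z$. The proof rests on one fact: on a finite-dimensional representation, $z$ is a polynomial in every nearby element commuting with it. No slice theorem, invariant affine cover or maximal torus is needed, and $G$ need not be reductive. We also give a short proof of the companion Atiyah--Segal completion theorem for periodic cyclic homology.
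\end{abstract}

\tableofcontents

\section{Introduction}

The derived loop space $\LL(X/G)$ of a quotient stack classifies pairs $(g,x)$ with $gx=x$, up to conjugation. It lies over the adjoint quotient $G/G$, and its functions are the Hochschild homology of $X/G$. In \cite{Ch}, Chen described this space near a semisimple element $z\in G$. His main theorem, equivariant localization, says that near $z$ one may replace $G$ by the centralizer of $z$ and $X$ by the fixed locus of $z$. A second theorem, of Atiyah--Segal type, identifies completed periodic cyclic homology with de Rham cohomology.

The purpose of this note is to derive the localization theorem from a lemma in linear algebra. The proof is in Section~\ref{LocSection} and uses only the background in Sections~\ref{LoopSection} and~\ref{ComplSection}. The second theorem is treated separately in Section~\ref{ASSection}.

Let us recall the earlier work. Localization of this kind goes back to \cite{Se,Th} in $K$-theory and to \cite{BG} in cyclic homology. For loop spaces, finite groups are treated in \cite{ACH}, and the underlying Jordan decomposition of loops is introduced in \cite{BN:LR}. Chen's proof applies Luna's slice theorem to the adjoint action. It applies the slice theorem again, on an invariant affine cover of $X$, to show by induction that a maximal torus has finitely many stabilizers. It then passes from the torus to $G$, and ends with a change of variables between Koszul complexes.

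The statement about completions was later generalized, using homotopy fixed points, in \cite[\S2]{BCHN} and \cite[Theorem 4.3.7]{BMK}. The latter argues with cotangent complexes; the corresponding criterion for a single endomorphism is in \cite{KP}. We use this known device too (Lemma~\ref{Tangent}). It has to be supplied with an analysis of the points and of the normal eigenvalues. Moreover, since $X$ need not be proper, it does not by itself produce a neighborhood of $z$ in the group.

Here is the localization theorem, \cite[Theorems 1 and 3.1.12]{Ch}. Write $H=G^z$ for the centralizer and $Y=\pi_0(X^z)$ for the classical fixed scheme. Let
$$\ell_z:\LL(Y/H)\longrightarrow\LL(X/H)\longrightarrow\LL(X/G)$$
be the natural map. The symbols $\LLf_z$ and $\LL^u_z$ denote completion along the loops $g$ for which $g$, respectively its semisimple part, is conjugate to $z$.

\begin{theorem}[Equivariant localization]\label{Main}
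Let $G$ be an affine algebraic group acting on a smooth variety $X$ over an algebraically closed field of characteristic zero, and let $z\in G$ be semisimple. There is a conjugation-invariant open neighborhood $V\subset H$ of $z$ with the following properties.
\begin{enumerate}
\item The map $\ell_z:\LL(Y/H)|_V\to\LL(X/G)$ is \'etale.
\item The map $\LL(Y/H)|_V\to\LL(X/H)|_V$ is an equivalence. In particular, if $z$ is central in $G$, then $\ell_z$ is an equivalence over $V$.
\end{enumerate}
Moreover, $\ell_z$ induces $S^1$-equivariant equivalences, functorial in $X$,
$$\LLf_z(Y/H)\xrightarrow{\ \simeq\ }\LLf_z(X/G),\qquad\qquad \LL^u_z(Y/H)\xrightarrow{\ \simeq\ }\LL^u_z(X/G).$$
\end{theorem}

The neighborhood must be chosen in $H$ and not in $G$; see Remark~\ref{Nbhd}.

The idea is as follows. The equations of all the stabilizers of $X$ fit into one finite-dimensional space $W$ of functions on $H$. For $g$ near $z$, the Chinese remainder theorem gives scalars $a_n$ such that
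\begin{equation}\label{Identity}
f(z)=\sum_n a_n\,f(g^n)\qquad\text{for all } f\in W.
\end{equation}
A stabilizer containing $g$ contains its powers, and therefore contains $z$. This works with coefficients in any ring, so it does three jobs at once. It produces $V$, and it identifies the classical stacks underlying the two sides of (2). Over the dual numbers, it gives \'etaleness of both factors of $\ell_z$.

Identity~\eqref{Identity} is modeled on the classical proof that a closed subgroup contains the semisimple parts of its elements \cite[\S4]{Bo}. What we add is that the argument works for all $g$ near $z$, over any ring, and uniformly in the stabilizer.

The second theorem collects the completion statements of \cite[Theorems 2--4]{Ch}.

\begin{theorem}[Atiyah--Segal completion]\label{AS}
Let an affine algebraic group $G$ act on a quasi-compact, quasi-separated algebraic space $X$.
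\begin{enumerate}
\item Restriction is an equivalence $\OO(\LL^u(X/G))^{\Tate}\to\OO(\LLf(X/G))^{\Tate}$.
\item If $G$ is reductive and $X$ is of finite type with affine diagonal, then
$$HP(X/G)_{\widehat e}\simeq C^\bullet_{\dR}(X/G)\cten k((u)).$$
\item If $G$ is reductive, $X$ is a smooth variety and $z$ is semisimple, then
$$HP(X/G)_{\widehat z}\simeq C^\bullet_{\dR}(Y/H)\cten k((u)),$$
naturally in $X$ and linearly over $HP(BG)_{\widehat z}$.
\end{enumerate}
\end{theorem}

The essential part is (1). Chen proves it with pro-graded complexes and finite generation of equivariant cohomology, and asks for a more conceptual argument. We show that $u$ is nilpotent on the non-constant unipotent loops. This is the mechanism of the topological localization theorem \cite[\S4]{Qu}. A categorical counterpart of (1) is due to Ben-Zvi, Chen, Helm and Nadler (see the account in \cite[\S1.2]{ES}). The two loop spaces are compared before the Tate construction in \cite{EKS}.

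\begin{exmp}
Let $G=\G_m$, with coordinate $h$, act on $X=\mathbb{A}^1$ with weight $n>0$, and suppose $z^n\neq1$. The stabilizers are cut out by $(h^n-1)x=0$, so we may take $W=\langle 1,h^n\rangle$. If $g^n\ne1$, then $z=p(g)$ on $W$, where
$$p(t)=1+\frac{z^n-1}{g^n-1}\,(t-1).$$
Our construction gives $V=\G_m\setminus\mu_n$, which is the largest open set on which Theorem~\ref{Main}(2) holds.
\end{exmp}

\subsection{Conventions and notation}

The ground field $k$ is algebraically closed of characteristic zero. A \emph{ring} is an ordinary commutative $k$-algebra, and a \emph{variety} is a separated classical $k$-scheme of finite type. Groups and varieties may be disconnected. Fiber products and global functions $\OO(-)$ are derived, gradings are cohomological, and $\pi_0$ denotes classical truncation. The semisimple part of $g$ is written $g_s$. For an invariant open subset $V\subset G$, we write $\LL(X/G)|_V$ for the preimage of $V/G$.

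\section{Background}

Everything in this section is standard.

\subsection{Derived loop spaces}\label{LoopSection}

The \emph{loop space} of a stack $\cX$ is $\LL\cX=\Map(S^1,\cX)=\cX\times_{\cX\times\cX}\cX$; see \cite{BN:LC}. The circle acts on it by rotation, and $\LL$ preserves fiber products. We have $\LL(BG)=G/G$ and, more generally,
$$\LL(X/G)=\big((G\times X)\times_{X\times X}X\big)/G.$$
Thus $\pi_0\LL(X/G)$ is the quotient by $G$ of the classical stabilizer scheme $\{(g,x):gx=x\}$.

A representable map locally of finite presentation is \'etale if and only if its cotangent complex vanishes. An \'etale map that is an isomorphism on $\pi_0$ is an equivalence. For both facts see \cite[\S2.2.2]{TV:HAG}.

\begin{lemma}\label{Tangent}
Let $f:\cY\to\cX$ be a representable map of smooth algebraic stacks, and let $y\in\cY(k)$ and $g\in\Aut(y)$. If $1-g$ is invertible on the cone of $df:\mathbb{T}_y\cY\to\mathbb{T}_{f(y)}\cX$, then $\LL f$ is \'etale at $(y,g)$.
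\end{lemma}

\begin{proof}
By the fiber product formula, the tangent complex of $\LL\cY$ at $(y,g)$ is the fiber of $1-g$ on $\mathbb{T}_y\cY$, and likewise for $\cX$. So the cotangent complex of $\LL f$ has zero fiber at $(y,g)$. Being perfect, it vanishes nearby.
\end{proof}

\begin{lemma}\label{Smooth}
If a semisimple element $z\in G$ acts on a smooth $G$-variety $X$, then its classical fixed scheme $Y$ is smooth, and $T_yY=(T_yX)^z$ for $y\in Y(k)$.
\end{lemma}

\begin{proof}
Each $\OO_{X,y}/\mathfrak m_y^n$ is an algebraic representation of the stabilizer of $y$, so $z$ is diagonalizable on it. Hence $\widehat\OO_{X,y}$ has a system of coordinates consisting of $z$-eigenvectors. The coordinates with eigenvalue different from $1$ cut out $Y$.
\end{proof}

\subsection{Formal completions}\label{ComplSection}

For a derived stack $\cA$, put $\cA_{\dR}(S)=\cA(\pi_0(S)_{\mathrm{red}})$. The \emph{completion} of $\cA$ along a closed substack $\cC$ is $\cA\times_{\cA_{\dR}}\cC_{\dR}$. It is the subfunctor of points of $\cA$ that land set-theoretically in $\cC$.

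\begin{lemma}\label{EtaleCompl}
A representable \'etale map $\cA'\to\cA$ that restricts to an isomorphism of closed substacks $\cC'\to\cC$ induces an equivalence of the completions along them.
\end{lemma}

\begin{proof}
The lifting property of \'etale maps says that $\cA'=\cA\times_{\cA_{\dR}}\cA'_{\dR}$. Pull back to $\cC'_{\dR}=\cC_{\dR}$.
\end{proof}

\subsection{Cyclic homology and derived completions}\label{CycSection}

This subsection is not needed for Theorem~\ref{Main}.

We put $HH(X/G)=\OO(\LL(X/G))$. When $X/G$ is perfect this is the Hochschild homology of $\Perf(X/G)$ \cite{BFN}, which is the identification used in \cite{Ch}. A complex $M$ with a circle action has invariants $M^{S^1}$, coinvariants $M_{S^1}$ and a Tate construction $M^{\Tate}=M^{S^1}[u^{-1}]$, where $u$ generates $H^2(BS^1;k)$. For $M=HH$ these are $HN$, $HC$ and $HP$.

An action of $S^1=B\Z$ on a classical stack in groupoids amounts to an automorphism of its identity functor. A map of such stacks is equivariant, in a unique way, exactly when it respects these automorphisms. Rotation on $G/G$ is given by the automorphism $g$ of the point $g$. In particular $G/G\to G/\!/G$ is $S^1$-invariant, so rotation on $HH(X/G)$ is $k[G]^G$-linear.

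The \emph{derived completion} of a module $M$ at an ideal $I=(f_1,\dots,f_r)$ is $\lim_n M/(f_1^n,\dots,f_r^n)$, where the quotients are Koszul complexes. A complete module with $M/(f_1,\dots,f_r)=0$ is zero. We use two descriptions of functions on a formal completion; see \cite[\S\S6--7]{GR}.
\begin{enumerate}
\item[(F1)] Let $C\subset G$ be closed and invariant, with infinitesimal neighborhoods $C_n$. The functions on the completion of $\LL(X/G)$ over $C/G$ are $\lim_n\OO(\LL(X/G)\times_{G/G}C_n/G)$. If $C$ is the zero set of a finitely generated ideal $I\subset k[G]^G$, this is the derived $I$-completion of $HH(X/G)$.
\item[(F2)] Let $j:\cA^\circ\to\cA$ be a quasi-compact open immersion of derived algebraic stacks, and let $\widehat\cA$ be the completion along the complement. The fiber of $\OO(\cA)\to\OO(\widehat\cA)$ is naturally $R\Hom(j_*\OO_{\cA^\circ},\OO_\cA)$.
\end{enumerate}

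Suppose that $G$ is reductive and that $X$ is quasi-compact and quasi-separated. Then the complexes in (F1) are bounded above. Indeed, the terms of the limit are the $G$-invariants in the cohomology of connective sheaves on a fixed quasi-compact, quasi-separated derived algebraic space.

\begin{lemma}\label{TateCompl}
For a bounded above module $M$ with a linear circle action, derived completion commutes with invariants, coinvariants and the Tate construction.
\end{lemma}

\begin{proof}
All three functors commute with Koszul quotients, so only the limit over $n$ is at issue. Invariants commute with all limits. The terms of the limit are uniformly bounded above. In any given degree their coinvariants are therefore computed on a fixed finite skeleton of $BS^1$, and finite colimits commute with limits. Finally, $M^{\Tate}$ is the cone of the norm map $M_{S^1}[1]\to M^{S^1}$.
\end{proof}

\section{The equivariant localization theorem}

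\subsection{Localization for loop spaces}\label{LocSection}

Let $G$ be an affine algebraic group, $z\in G$ a semisimple element and $H=G^z$. The conjugacy class $Z\simeq G/H$ of $z$ is closed \cite[9.2]{Bo}. Put $U_z^G=\{g\in G:g_s\in Z\}$. We first record the usual Jordan decomposition in the language of stacks.

\begin{lemma}\label{Jordan}
The set $U^G_z$ is closed. With reduced structures, the map $H/H\to G/G$ restricts to isomorphisms $\{z\}/H\simeq Z/G$ and $U^H_z/H\simeq U^G_z/G$.
\end{lemma}

\begin{proof}
The first isomorphism is clear. Embed $G$ in $GL_d$, and choose $q\in k[t]$ with $q\equiv\lambda \bmod (t-\lambda)^d$ for every eigenvalue $\lambda$ of $z$. Then $g_s=q(g)$ whenever $g$ has the same characteristic polynomial as $z$. Hence $U_z^G$ is closed, and $q:U^G_z\to Z=G/H$ is an equivariant morphism. It follows that $U^G_z/G=q^{-1}(z)/H$, and in particular that $q^{-1}(z)$ is reduced. Its points are the $g$ with $g_s=z$, so it equals $U^H_z$.
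\end{proof}

\begin{defn}
The spaces $\LLf_z(X/G)$ and $\LL^u_z(X/G)$ of \emph{$z$-formal} and \emph{$z$-unipotent} loops are the completions of $\LL(X/G)$ along the preimages of $Z/G$ and $U^G_z/G$. For $z=e$ we omit the subscript.
\end{defn}

We come to the main point. Let $z$ be a diagonalizable operator on a finite-dimensional vector space $W$, with eigenspaces $W_\lambda$. Let $R$ be a ring, and let $g$ be an endomorphism of $W\otimes R$ commuting with $z$. Then $g$ preserves each $W_\lambda\otimes R$. Let $P_\lambda\in R[t]$ be its characteristic polynomial there, and form the product of resultants
$$\delta_W(g)=\prod_{\lambda\neq\mu}\Res(P_\lambda,P_\mu)\in R.$$

\begin{lemma}[Interpolation]\label{Interp}
If $\delta_W(g)$ is a unit, then $z=p(g)$ for some $p\in R[t]$.
\end{lemma}

\begin{proof}
The resultant of two monic polynomials lies in the ideal they generate, so the $P_\lambda$ are pairwise comaximal. By the Chinese remainder theorem there is a $p$ with $p\equiv\lambda\bmod P_\lambda$ for all $\lambda$. By Cayley--Hamilton, $p(g)=\lambda$ on $W_\lambda\otimes R$.
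\end{proof}

\begin{prop}\label{Fix}
Let $H$ act on a variety $X$. There is a conjugation-invariant open subset $V\subset H$, containing $U^H_z$, such that for every ring $R$, every $g\in V(R)$ and every $x\in X(R)$,
$$gx=x\quad\Longrightarrow\quad zx=x.$$
\end{prop}

\begin{proof}
Cover $X$ by finitely many affine open subsets $\Spec A_i$, which need not be $H$-stable. Since $X$ is separated, the condition $hx=x$ is defined in $H\times\Spec A_i$ by finitely many elements of $k[H]\otimes A_i$. Choose a finite-dimensional subspace $W\subset k[H]$, stable under right translation, such that for every $i$ these elements lie in $W\otimes A_i$.

Since $z$ is semisimple and central in $H$, the representation $W$ is the sum of the $H$-stable eigenspaces $W_\lambda$. Thus $\delta_W$ is a conjugation-invariant regular function on $H$. Let $V=\{\delta_W\neq0\}$. If $g_s=z$, then each $P_\lambda$ is a power of $t-\lambda$, so $g\in V$.

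Now let $g\in V(R)$ fix $x\in X(R)$. The conclusion is local on $\Spec R$, so we may assume that $x$ lands in some $\Spec A_i$. Specializing the equations at $x$, we obtain $f_1,\dots,f_r\in W\otimes R$ whose common zeros in $H(R)$ are the elements fixing $x$. By Lemma~\ref{Interp}, $z=\sum a_ng^n$ as operators on $W\otimes R$. Apply this to $f_j$ and evaluate at the identity:
$$f_j(z)=\sum_n a_nf_j(g^n).$$
The right side vanishes because every $g^n$ fixes $x$. Hence $z$ fixes $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $V$ be given by Proposition~\ref{Fix} for the smooth $H$-variety $X\sqcup G$, where $H$ acts on $G$ by conjugation. Its $z$-fixed scheme is $Y\sqcup H$.

Suppose that $g\in V(k)$ fixes a $k$-point of $Y\sqcup H$, and let $T$ be the tangent space of $X\sqcup G$ at that point. By Proposition~\ref{Fix} for $R=k[\epsilon]/\epsilon^2$, every vector of $T$ fixed by $g$ is fixed by $z$. The other eigenspaces of $z$ form a $g$-stable complement to $T^z$, so $1-g$ is invertible on $T/T^z$. By Lemma~\ref{Smooth}, this says that $1-g$ is invertible on
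$$T_yX/T_yY\quad\text{for each $y\in Y(k)$ fixed by $g$,}\qquad\text{and on}\quad \g/\h=T_eG/T_eH.$$
Up to shift, these are the cones of the differentials of $Y/H\to X/H$ and $BH\to BG$. By Lemma~\ref{Tangent}, the maps
$$\iota:\LL(Y/H)\to\LL(X/H)\qquad\text{and}\qquad\phi:H/H\to G/G$$
are \'etale at all points of their sources lying over $V$. Since $X/H=X/G\times_{BG}BH$, the map $\LL(X/H)\to\LL(X/G)$ is a base change of $\phi$. This proves (1).

On classical truncations, $\iota|_V$ is the quotient by $H$ of the inclusion
$$\{(g,y)\in V\times Y:gy=y\}\subset\{(g,x)\in V\times X:gx=x\}.$$
By Proposition~\ref{Fix}, these schemes have the same $R$-points for all $R$. So the \'etale map $\iota|_V$ is an isomorphism on $\pi_0$, which proves (2).

Since $V\supset U^H_z$, part (2) shows that $\iota$ is an equivalence on $z$-formal and on $z$-unipotent loops. The same holds for $\phi$ by Lemmas~\ref{EtaleCompl} and~\ref{Jordan}. It therefore holds for the base change of $\phi$, and hence for $\ell_z$. Finally, $\ell_z$ is obtained by applying $\LL$ to $Y/H\to X/G$. So it is $S^1$-equivariant and functorial in $X$, as are its restrictions to the completions.
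\end{proof}

\begin{rmk}\label{Nbhd}
In \cite[Theorem 3.1.12]{Ch} the neighborhood is written $U\cap G^z$, with $U\subset G$ open and invariant. For central $z$ this is our statement, with $U=V$. In general one must take a smaller neighborhood of $z$ in $G^z$, because $U\cap G^z$ contains other conjugates of $z$. For instance, let $X$ be a point, $G=GL_3$ and $z=\mathrm{diag}(a,a,b)$ with $a\neq b$. Then $U\cap G^z$ contains $w=\mathrm{diag}(a,b,a)$. The centralizers of $w$ in $G^z$ and in $G$ have dimensions $3$ and $5$, so $\ell_z$ is not \'etale at $w$. The statements about completions are unaffected.
\end{rmk}

\subsection{Localization for Hochschild and cyclic homology}

Suppose that $G$ is reductive. Then $H$ is reductive, and $U^G_z$ is the set-theoretic fiber of $G\to G/\!/G$ through $z$. A subscript $\widehat z$ denotes derived completion at the image of $z$ in $G/\!/G$ or $H/\!/H$. By (F1) and Lemma~\ref{TateCompl},
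\begin{equation}\label{HHCompl}
HH(X/G)_{\widehat z}=\OO(\LL^u_z(X/G)),\qquad HP(X/G)_{\widehat z}=\OO(\LL^u_z(X/G))^{\Tate},
\end{equation}
and similarly for $HN$ and $HC$. Theorem~\ref{Main} therefore gives the following.

\begin{cor}
For $G$ reductive and $X$ a smooth variety, pullback is an $S^1$-equivariant equivalence $HH(X/G)_{\widehat z}\to HH(Y/H)_{\widehat z}$. It is also an equivalence on the completions of $HN$, $HC$ and $HP$.
\end{cor}

\section{The Atiyah--Segal completion theorem}\label{ASSection}

The first two subsections reprove, for completeness, the comparisons in \cite[\S\S4.1--4.2]{Ch}. The main simplification is in the third.

\subsection{Untwisting the circle action}

\begin{lemma}\label{Untwist}
In the setting of Theorem~\ref{Main}, there is an $S^1$-equivariant equivalence of algebras $\OO(\LL^u_z(Y/H))\simeq\OO(\LL^u(Y/H))$, natural in $Y$.
\end{lemma}

\begin{proof}
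Let $D$ be the closure of the subgroup generated by $z$. It is diagonalizable, central in $H$, and acts trivially on $Y$. Put $\bar H=H/D$, so that
$$\LL(Y/H)=\LL(Y/\bar H)\times_{\bar H/\bar H}H/H.$$
Let $S^1$ act on the conjugation quotient $H/\bar H$ by the automorphism $\bar h$ of the point $h$. The maps $H/H\to H/\bar H\to\bar H/\bar H$ are then equivariant. The first is a $D$-gerbe, so every base change of it induces an equivalence on functions. We may therefore replace $H/H$ by $H/\bar H$ in the formula above, on both sides of the desired equivalence.

Multiplication by $z$ is an automorphism of $H/\bar H$ over $\bar H/\bar H$. It is equivariant because $\overline{zh}=\bar h$, and it carries $U^H_e$ to $U^H_z$.
\end{proof}

\subsection{Formal loops and de Rham cohomology}

Let $G$ be reductive, let $\cX=X/G$ be of finite type with affine diagonal, and put $M_p=R\Gamma(\cX,(\bigwedge^p\mathbb{L}_{\cX})[p])$. As in \cite{Ch}, we use the Hochschild--Kostant--Rosenberg theorem for formal loops \cite[\S6, especially Theorem 6.9]{BN:LC}, \cite{TV:S1}. It gives a natural multiplicative equivalence
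$$\OO(\LLf\cX)\simeq M:=\prod_{p\geq0}M_p,$$
under which rotation is the mixed structure given by the de Rham differential $\varepsilon$.

The Hodge-completed derived de Rham complex is $C^\bullet_{\dR}(\cX)=(\prod_pu^pM_p,\ d+u\varepsilon)$. Its Hodge filtration $F^n$ is given by $p\geq n$. By definition,
$$C^\bullet_{\dR}(\cX)\cten k((u))=\lim_{n,m}\ \big(C^\bullet_{\dR}(\cX)/F^n\big)\otimes\big(k((u))/u^mk[[u]]\big).$$

\begin{lemma}\label{deRham}
There is a natural multiplicative equivalence $\OO(\LLf\cX)^{\Tate}\simeq C^\bullet_{\dR}(\cX)\cten k((u))$.
\end{lemma}

\begin{proof}
The left side is $(M((u)),d+u\varepsilon)$. Map it to the right side by $u^ja\mapsto u^pa\otimes u^{j-p}$ for $a\in M_p$. Both sides respect quasi-isomorphisms of graded mixed complexes. By Section~\ref{CycSection}, $M$ has no cohomology above some degree $b$, so we may replace each $M_p$ by $\tau^{\leq b}M_p$. In each degree, both sides are then the full product $\prod_{j\in\Z,\,p\geq0}u^jM_p$, and the map is the identity.
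\end{proof}

\subsection{Comparing unipotent and formal loops}

Let $G=GL_n$. The maximal ideal $I\subset k[G]^G$ of the identity is generated by the non-leading coefficients $c_1,\dots,c_n$ of the characteristic polynomial of $g-1$. Their zero scheme $U\subset G$ is supported on the unipotent cone, which has codimension $n$. Hence $U$ is also their derived zero scheme. Put $\cU^\circ=(U\setminus\{e\})/G$.

\begin{lemma}\label{Nilp}
The class $u$ is nilpotent in $\OO(\cU^\circ)^{S^1}$. Consequently $N^{\Tate}=0$ for every $S^1$-equivariant $\OO(\cU^\circ)$-module $N$.
\end{lemma}

\begin{proof}
A point of $\cU^\circ$ over a ring $R$ gives a vector bundle $E$ with an automorphism $g$ such that $(g-1)^n=0$ and $g-1$ is nonzero in every fiber. Then $\log g$ is nonzero in every fiber. So $t\mapsto\exp(t\log g)$ is a closed embedding of group schemes $\G_{a,R}\to\Aut(E,g)$, compatible with isomorphisms and base change.

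An algebraic stack can be rigidified along any flat, finitely presented closed subgroup of its inertia \cite[Theorem A.1]{AOV}. Here this makes $\cU^\circ$ a $\G_a$-gerbe over a quasi-separated algebraic stack $\cQ$ of finite type, whose stabilizers are the affine groups $\Aut(E,g)/\G_a$. In characteristic zero, a quasi-compact, quasi-separated algebraic stack with affine stabilizers has finite cohomological dimension \cite[Theorem 1.4.2]{DG}, \cite[Theorem 2.1]{HR}. So $\OO(\cQ)$ is bounded.

Rotation is given by the automorphism $g$, that is, by $1\in\G_a$. Hence $\cU^\circ\to\cQ$ is $S^1$-invariant. Let $T\to\cQ$ be an affine chart that lifts to $\cU^\circ$. Over $T$ the gerbe is $B\G_a\times T$, and $S^1$ acts by translation through $B\Z\to B\G_a$. The equivariant map $S^1\times T\to B\G_a\times T$ is an equivalence on functions, because $H^\bullet(\G_a,k)\to H^\bullet(\Z,k)$ is an isomorphism. Thus
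$$\OO(B\G_a\times T)^{S^1}=\OO(S^1\times T)^{S^1}=\OO(T).$$
By descent, the pullback $\OO(\cQ)\to\OO(\cU^\circ)^{S^1}$ is an equivalence. The target is therefore bounded, and its degree two class $u$ is nilpotent. The last claim follows because $N^{S^1}$ is a module over this algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AS}]
(1) Embed $G$ in $GL_n$ and replace $X$ by $GL_n\times^GX$. This changes neither the stack nor the two completions, so we may assume that $G=GL_n$. Let $K$ be the fiber of $\OO(\LL^u(X/G))\to\OO(\LLf(X/G))$. By (F1), $K$ is $I$-complete and bounded above. So $K^{\Tate}$ is $I$-complete by Lemma~\ref{TateCompl}, and it suffices to show that $N=K/(c_1,\dots,c_n)$ has $N^{\Tate}=0$.

Let $\cA=\LL(X/G)\times_{G/G}U/G$ be the derived zero locus of the $c_i$, and let $j:\cA^\circ\to\cA$ be the preimage of $\cU^\circ$. Then $N$ is the fiber of $\OO(\cA)\to\OO(\widehat\cA)$, where the completion is along the complement of $\cA^\circ$. By (F2), $N=R\Hom(j_*\OO_{\cA^\circ},\OO_\cA)$. This is an equivariant module over $\OO(\cA^\circ)$, and hence over $\OO(\cU^\circ)$. Lemma~\ref{Nilp} gives $N^{\Tate}=0$.

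(2) Combine \eqref{HHCompl}, part (1) and Lemma~\ref{deRham}.

(3) By \eqref{HHCompl}, Theorem~\ref{Main} and Lemma~\ref{Untwist},
$$HP(X/G)_{\widehat z}\simeq\OO(\LL^u_z(Y/H))^{\Tate}\simeq\OO(\LL^u(Y/H))^{\Tate}=HP(Y/H)_{\widehat e}.$$
Now apply part (2) to $Y/H$. All these equivalences are multiplicative and natural in $X$. Comparison with the case where $X$ is a point gives linearity over $HP(BG)_{\widehat z}$.
\end{proof}

\end{document}
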